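\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\II}{\mathbb I}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Tcal}{\mathcal T}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GO}{GO}
\DeclareMathOperator{\Sp}{Sp}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
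\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\title[Perfect stratifications of $\Mcal_g$ for $g\le 5$]{A short proof that $\Mcal_g$ has a perfect stratification for $g\le 5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fontanari and Looijenga showed that for $g\le 5$ the moduli space of curves $\Mcal_g$ splits into $g-1$ affine strata with trivial Chow ring, whose closures give a basis of its rational Chow ring. We reprove this without normal forms and without a prior computation of the tautological ring. Two cusp forms and a discriminant make the strata affine and kill the class $\lambda$ on them. The remaining classes are killed by the vanishing of the even Chern characters of the Hodge bundle.
\end{abstract}
\maketitle

\section*{Introduction}

By a theorem of Harer \cite{Harer}, the rational cohomology of the moduli space $\Mcal_g$ of smooth curves of genus $g\ge 2$ vanishes above degree $4g-5$. This bound exceeds $\dim\Mcal_g$ by $g-2$, as a stratification into $g-1$ affine pieces would predict, and Hain and Looijenga asked for an explanation of that kind (\cite{HL}, Problem 6.5). Fontanari and Looijenga \cite{FL} supplied one for $g\le 5$, with strata that account for the Chow ring as well.

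To state their result, let $\Hcal_g$ be the hyperelliptic locus, $\Tcal_g\supset\Hcal_g$ the closed locus of curves with a $g^1_3$, and $\Mcal'_g$ the locus of curves with an effective even theta characteristic. Put $\Tcal'_5=\Tcal_5\cap\Mcal'_5$. Let $\EE$ be the Hodge bundle and $\lambda=c_1(\EE)$. Chow groups have rational coefficients, and we say that a variety \emph{has trivial Chow ring} if it is irreducible and its fundamental class spans its Chow groups. A filtration $\Mcal_g=X_0\supset\dots\supset X_{g-2}\supset X_{g-1}=\emptyset$ is \emph{perfect} if for $k\le g-2$ the set $X_k$ is closed and irreducible of codimension $k$, the stratum $X_k\setminus X_{k+1}$ is affine with trivial Chow ring, and the classes $[X_k]$ form a basis of $A^\bullet(\Mcal_g)$.

\begin{maintheorem}[\cite{FL}]
The filtrations
\begin{gather*}
\Mcal_2,\qquad \Mcal_3\supset\Hcal_3,\qquad \Mcal_4\supset\Mcal'_4\supset\Hcal_4,\\
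\Mcal_5\supset\Tcal_5\supset\Tcal'_5\supset\Hcal_5,\qquad
\Mcal_5\supset\Mcal'_5\supset\Tcal'_5\supset\Hcal_5
\end{gather*}
are perfect, and in each of them $[X_k]$ is a non-zero multiple of $\lambda^k$. In particular, $A^\bullet(\Mcal_g)=\QQ[\lambda]/(\lambda^{g-1})$ for $2\le g\le 5$.
\end{maintheorem}

The ring itself had been found by Mumford \cite{Mumford}, Faber \cite{Faber90} and Izadi \cite{Izadi}. The proof in \cite{FL} builds a separate normal form for most strata out of auxiliary choices (odd theta characteristics, barycenters, flexes). In genus 5 it also calls on known relations among the $\kappa$-classes, on the irreducibility and the divisor class of the closure of $\Mcal'_g$, and on the Cornalba--Harris ampleness criterion. Parts of the theorem have since been revisited. Penev and Vakil \cite{PV} present strata as quotient stacks and deduce quickly that all classes are tautological; for the relations they rely on Faber's calculation of the tautological ring \cite{Faber99}. Di Lorenzo \cite{DL} recovers $A^\bullet(\Mcal_5)$ from a general method for moduli of complete intersections. Fontanari and Pascolutti \cite{FP} use modular forms to cover $\Mcal_g$, $g\le 5$, by $g-1$ affine open sets.

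We borrow two modular forms from \cite{FP}, and we obtain generators for the Chow ring of a stratum from a quotient presentation, as in \cite{FL} and \cite{PV}. Our contribution is a direct way to see that these generators vanish. For curves on a quadric or a scroll it is enough to look at the weights of the Hodge bundle. For complete intersections, the conormal sequence shows that the relative canonical class has square zero, and the same sequence then kills every generator. This also settles the Chow groups of $\Mcal'_5\setminus\Tcal'_5$, which are not computed in \cite{FL}.

Besides standard facts about canonical curves, theta constants and quotients, we use two results on $\Mcal_g$, valid in every genus:
\begin{itemize}
\item[(M)] $12\lambda=\kappa_1$, and $\ch_{2i}(\EE)=0$ for $i>0$ (Mumford \cite{Mumford}, \S5);
\item[(F)] $\kappa_{g-2}\ne 0$ in $A^{g-2}(\Mcal_g)$ (Faber \cite{Faber99}, Theorem 2).
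\end{itemize}
The first is a direct application of Grothendieck--Riemann--Roch. The second plays no part in the study of the strata; it replaces the statement $\lambda^{g-2}\neq 0$, which \cite{FL} takes as input.

Section 1 contains the arguments that serve more than one genus, and the three sections after it treat $g=3,4,5$ in turn.

We work over $\CC$. The theorem then follows over any algebraically closed field of characteristic zero. Indeed, our loci are defined over $\QQ$; an extension of algebraically closed fields does not affect affineness or irreducibility and is injective on Chow groups; and any given cycle is defined over a subfield that embeds in $\CC$.

\medskip
\emph{Notation.} We regard $\Mcal_g$ as a stack, give loci their reduced structure, and call them affine if their coarse spaces are. For a family of curves $\pi:\Ccal\to S$ over a smooth base we write $\omega=\omega_{\Ccal/S}$ and $K=c_1(\omega)$, so that $\kappa_i=\pi_*K^{i+1}$. We suppress $\pi^*$. Since $\pi_*(\alpha+\beta K)=(2g-2)\beta$ for $\alpha,\beta\in A^\bullet(S)$,
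\begin{equation}\label{eq:free}
\text{$1$ and $K$ are linearly independent over $A^\bullet(S)$.}
\end{equation}
We fix a projective space $\PP$ of dimension $g-1$, with space of linear forms $E$. For $S\subset\Mcal_g\setminus\Hcal_g$, let $\tilde S$ be the frame bundle of $\EE|_S$. Its points are the canonical curves $C\subset\PP$ with moduli in $S$, endowed with an isomorphism $\Ocal_C(1)\cong\omega_C$. Thus $S=[\tilde S/\GL(E)]$, and $\EE$ is the bundle associated with $E$.

\medskip
Here is what we need from equivariant intersection theory \cite{EG}.

\begin{lemma}\label{lemma:equiv}
Let $G$ be a linear algebraic group with maximal torus $T$, and let $W$ be a representation of $G$.
\begin{enumerate}
\item[(i)] $A^\bullet(BG)$ consists of the polynomials in the characters of $T$ that are invariant under the normalizer of $T$. The Chern roots of $W$ are its weights.
\item[(ii)] If $Y\subset W$ is open and invariant, then $A^\bullet(BG)$ maps onto $A^\bullet([Y/G])$. If $Y$ is an equivariant $\GG_m$-torsor over an invariant open subset of a Grassmannian of $W$, then $A^\bullet([Y/G])$ is generated over $A^\bullet(BG)$ by the Chern classes of the tautological subbundle.
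\item[(iii)] If $Y\to G/H$ is an equivariant morphism with fiber $Y_0$ over the base point, then $[Y/G]=[Y_0/H]$.
\end{enumerate}
\end{lemma}
\begin{proof}
For connected reductive $G$, (i) is \cite{EG}, Proposition 6. A unipotent radical does not change the Chow ring, and for disconnected $G$ one takes invariants under the component group. Part (ii) follows from homotopy invariance, the Grassmann bundle formula and excision, and (iii) from $Y=G\times^HY_0$.
\end{proof}

The smallest stratum needs none of this. The coarse space of the closed locus $\Hcal_g$ is the quotient by a finite group of $\Mcal_{0,2g+2}$, the complement of some hyperplanes in $\CC^{2g-1}$. So $\Hcal_g$ is affine, has trivial Chow ring and has codimension $g-2$. This disposes of $\Mcal_2=\Hcal_2$.

\section{Some results common to several genera}

\subsection*{Two cusp forms}
Let $g\ge 3$ and let $\nu(C)$ be the number of effective even theta characteristics of $C$. On a hyperelliptic curve, the $g^1_2$ plus any $g-3$ distinct Weierstrass points is such a characteristic. So $\nu\ge 1$ on $\Hcal_3$, and $\nu\ge 2$ on $\Hcal_g$ for $g\ge 4$. On a nonhyperelliptic curve of genus $\le 5$ a theta characteristic has $h^0\le 2$ by Clifford's theorem, so there $\nu$ counts the theta characteristics with $h^0\ge 2$.

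The eighth powers of the even theta constants $\theta_m$ have weight $4$ and are permuted by $\Sp(2g,\mathbb Z)$. Hence
\[
\chi_0=\prod_m\theta_m^8\qquad\text{and}\qquad
\chi_1=\sum_m\prod_{n\ne m}\theta_n^8
\]
are Siegel modular forms, and define sections of positive powers of $\det\EE$. They go back to Igusa \cite{Igusa} in genus 3, and the next proposition is in essence contained in \cite{FP}.

\begin{proposition}\label{prop:theta}
Let $i\in\{0,1\}$. The zero set of $\chi_i$ on the locus $\{\nu\ge i\}\subset\Mcal_g$ is $\{\nu\ge i+1\}$. Every closed subvariety of $\{\nu=i\}$ is affine, and $\lambda$ vanishes on it.
\end{proposition}
\begin{proof}
By Riemann's theorem, $\nu(C)$ is the number of $\theta_m$ that vanish at a period matrix of $C$. This gives the first assertion, and shows that $\{\nu=i\}$ is closed in $\{\chi_i\ne0\}$. On the latter set $\lambda=0$; it remains to see that it is affine.

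At a block matrix $\diag(\tau_1,\tau_2)$ we have $\theta_{m_1\oplus m_2}=\theta_{m_1}(\tau_1)\theta_{m_2}(\tau_2)$, which is zero if $m_1$ and $m_2$ are both odd. There are at least six such pairs, so $\chi_i$ vanishes on all products. Letting a block of size one tend to infinity, we see that $\chi_i$ is a cusp form. Its non-vanishing locus in the Satake compactification is therefore an affine open subset $V$ of $\Acal_g$ that contains no product. The period map to $\Acal_g$ is proper on the space of stable curves of compact type, and sends the singular ones to products. So $\{\chi_i\neq 0\}\subset\Mcal_g$ is proper over $V$. By Torelli's theorem it is finite over $V$, hence affine.
\end{proof}

\subsection*{From the strata to the Chow ring}
The following lemma reduces the Main Theorem to statements about single strata.

\begin{lemma}\label{lemma:assemble}
Let $g\ge3$ and let $\Mcal_g=X_0\supset\dots\supset X_{g-2}=\Hcal_g$ be closed subsets whose differences $S_k=X_k\setminus X_{k+1}$ are affine with trivial Chow ring.
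\begin{enumerate}
\item[(i)] Each $X_k$ is irreducible of codimension $k$, and the $[X_k]$ span $A^\bullet(\Mcal_g)$.
\item[(ii)] If for $1\le k<g-2$ the set $X_{k+1}$ is the zero set on $X_k$ of $\chi_0$ or $\chi_1$, then the filtration is perfect and $[X_k]$ is a non-zero multiple of $\lambda^k$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $S_k$ is affine, $\overline{S_k}\setminus S_k$ has pure codimension one in $\overline{S_k}$ (\cite{EGA}, 21.12.7). So a component of $X_{k+1}$ is either a component of $X_k$ or a divisor in $\overline{S_k}$. By ascending induction, all components of $X_k$ have codimension $\le k$. Now descend from $\Hcal_g$. If $X_{k+1}$ is irreducible of codimension $k+1$, then it is not a component of $X_k$, so it is a divisor in $\overline{S_k}$, and $X_k=\overline{S_k}$ has codimension $k$. The $[X_k]$ span by excision.

In the situation of (ii), $[X_k]$ is a positive multiple of $\lambda^{k-1}[X_1]$ for $k\ge1$. By (i) and (F) we have $[X_{g-2}]\ne0$. Hence no $[X_k]$ is zero, and neither is $\lambda$ (for $g=3$, use $12\lambda=\kappa_1$). Since $[X_1]$ spans $A^1(\Mcal_g)$, it is a non-zero multiple of $\lambda$.
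\end{proof}

\subsection*{Complete intersections}
A canonical curve of genus 3, or a nontrigonal one of genus 5, is the complete intersection of $g-2$ hypersurfaces of degree $d$, where $d=4$ resp.\ $d=2$. Conversely, every smooth complete intersection of this type is such a curve \cite{ACGH}. Let $\II\subset\sym^d\EE$ be the rank $g-2$ bundle of these equations.

\begin{proposition}\label{prop:ci}
Let $S$ be $\Mcal_3\setminus\Hcal_3$ or $\Mcal_5\setminus\Tcal_5$. Then $S$ is affine with trivial Chow ring, and $K^2=0$ on the universal curve over $S$.
\end{proposition}
\begin{proof}
We begin as \cite{FL} does in genus 5. We have $S=[U/\PGL(E)]$, where $U$ is the complement of the discriminant hypersurface (see \cite{Benoist}) in the Grassmannian of $(g-2)$-planes in $\sym^dE$. So $U$ is affine and $\pic U$ is finite. The stabilizers are finite, hence all orbits are closed and the coarse space of $S$ is $\spec\CC[U]^{\PGL(E)}$. Since $\PGL(E)$ is connected and has no characters, $\pic S$ injects into $\pic U$ (\cite{GIT}, Proposition 1.4), and so $\lambda=0$. Moreover $\tilde S\to U$ is a $\GG_m$-torsor, so by Lemma \ref{lemma:equiv} the Chern classes of $\EE$ and $\II$ generate $A^\bullet(S)$.

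The conormal bundle of the canonically embedded universal curve is $\II\otimes\omega^{-d}$. The Euler sequence and the conormal sequence thus give $\ch(\EE)e^{-K}=1+e^K+\ch(\II)e^{-dK}$, that is,
\begin{equation}\label{eq:conormal}
\ch(\II)=\ch(\EE)\,e^{(d-1)K}-e^{dK}-e^{(d+1)K}.
\end{equation}
We have $\ch_1(\EE)=0$, and $\ch_2(\EE)=0$ by (M). So in degrees 2 and 3 this reads
\[
2\ch_2(\II)=n_2K^2,\qquad 6\ch_3(\II)-6\ch_3(\EE)=n_3K^3,
\]
where $n_j=g(d-1)^j-d^j-(d+1)^j$. The pair $(n_2,n_3)$ is $(-14,-108)$ for $g=3$ and $(-8,-30)$ for $g=5$. Hence $K^2=\alpha$ and $K^3=\beta$ for some $\alpha,\beta\in A^\bullet(S)$. Then $\beta=\alpha K$, and \eqref{eq:free} forces $\alpha=0$. So $K^2=0$, and \eqref{eq:conormal} becomes
\[
\ch(\II)=\ch(\EE)-2+\bigl((d-1)\ch(\EE)-2d-1\bigr)K.
\]
By \eqref{eq:free} again, $\ch(\EE)$ and $\ch(\II)$ have no terms of positive degree. So all our generators vanish.
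\end{proof}

\subsection*{Curves on quadrics and scrolls}
Let $C\subset\PP$ be a canonical curve of genus 4, or a trigonal one of genus 5. The quadrics through $C$ cut out a surface $\Sigma$, which is a smooth quadric or a quadric cone if $g=4$, and a smooth cubic scroll if $g=5$. The curve is a member of $|\omega_\Sigma^{-1}(1)|$, and every smooth member of this system is a canonical curve with associated surface $\Sigma$ (see \cite{ACGH}, \cite{SD}). Each of the three surfaces is unique up to projective equivalence. Fix one, let $S_\Sigma\subset\Mcal_g$ be the corresponding locus and let $\Gamma\subset\GL(E)$ be the stabilizer of $\Sigma$.

\begin{lemma}\label{lemma:surface}
We have $S_\Sigma=[U/\Gamma]$, where $U\subset H^0(\Sigma,\omega_\Sigma^{-1}(1))$ is the open set of sections that define a smooth curve. The Hodge bundle is associated with the representation $E$ of $\Gamma$.
\end{lemma}
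\begin{proof}
The quadrics through a curve define an equivariant morphism from $\tilde S_\Sigma$ onto the orbit $\GL(E)/\Gamma$ in a Grassmannian of $\sym^2E$. By Lemma \ref{lemma:equiv}(iii) it suffices to identify its fiber with $U$. A family of curves $\Ccal\subset\Sigma\times B$ in our linear system is the zero scheme of a section of $\omega_\Sigma^{-1}(1)\boxtimes N$, for a line bundle $N$ on $B$, and adjunction gives $\omega_{\Ccal/B}=\Ocal_\Ccal(1)\otimes N$. An isomorphism $\Ocal_\Ccal(1)\cong\omega_{\Ccal/B}$ therefore amounts to a trivialization of $N$, that is, to an equation $B\to U$ for $\Ccal$.
\end{proof}

The cone and the scroll can be handled together. They are parametrized by
\begin{equation}\label{eq:param}
(1:x:x^2:z)\quad\text{resp.}\quad(1:x:x^2:z:xz).
\end{equation}
Put $u=1/z$ and let $D\subset\Sigma$ be the zero set of the first three coordinates. On the cone, $D$ is the vertex, and no smooth Cartier divisor passes through it; here we put $U'=U$. On the scroll, $D$ is the directrix line, and $\omega_\Sigma^{-1}(1)$ has degree 2 on it; here we let $U'\subset U$ be the open set of sections with two distinct zeros on $D$. The comparison of weights in the next proof is close to that in \cite{PV}, \S3.

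\begin{lemma}\label{lemma:weights}
For the cone and for the scroll, $A^\bullet([U'/\Gamma])$ is generated by $\lambda$.
\end{lemma}
\begin{proof}
A Levi subgroup of $\Gamma$ is the image of $\SL(2)\times\GG_m^2$ acting on $E=\sym^2\CC^2\oplus\sym^{g-4}\CC^2$, where $\GG_m^2$ scales the two summands by its basic characters $a$ and $b$. Let $\pm t$ be the weights of $\CC^2$. By Lemma \ref{lemma:equiv}, the ring in question is generated by $a$, $b$ and $t^2$.

The torus $\GG_m^2$ fixes $D$ pointwise. At the vertex, resp.\ at a general point of the directrix, $\omega_\Sigma$ is generated by $dx\wedge du$, of weight $a-b$, and $\Ocal(1)$ by the fourth coordinate, of weight $b$. So $\GG_m^2$ acts on $\omega_\Sigma^{-1}(1)|_D$ with weight $2b-a$. An element of $U'$ restricts on $D$ to a non-zero scalar, resp.\ to a binary quadratic form with non-zero discriminant. This scalar or discriminant trivializes a line bundle on $[U'/\Gamma]$ of class $2b-a$, resp.\ $2(2b-a)$. Hence $a=2b$ and
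\[
\lambda=3a+(g-3)b=(g+3)b .
\]
Modulo $a$ and $b$, the non-zero weights of $E$ are $\pm2t$, together with $\pm t$ if $g=5$, so that $\ch_2(\EE)\equiv g\,t^2$. By (M), $t^2$ is a multiple of $\lambda^2$.
\end{proof}

\section{The case $g=3$}

\begin{theorem}
We have $\Mcal'_3=\Hcal_3$, and $\Mcal_3\setminus\Hcal_3$ is affine with trivial Chow ring.
\end{theorem}
\begin{proof}
In genus 3 an effective even theta characteristic is the same thing as a $g^1_2$. The rest is part of Proposition \ref{prop:ci}.
\end{proof}

Lemma \ref{lemma:assemble} now gives:

\begin{corollary}
The Main Theorem holds for $g=3$.
\end{corollary}

\section{The case $g=4$}

The $g^1_3$'s on a canonical curve of genus 4 are cut out by the rulings of its quadric. A smooth quadric gives two distinct ones, residual to each other, and a cone gives a single one, which is half-canonical. Since $\nu\ge2$ on $\Hcal_4$, the locus $S_\Sigma$ is $\{\nu=0\}=\Mcal_4\setminus\Mcal'_4$ for the smooth quadric and $\{\nu=1\}=\Mcal'_4\setminus\Hcal_4$ for the cone.

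\begin{theorem}
The strata $\Mcal_4\setminus\Mcal'_4$ and $\Mcal'_4\setminus\Hcal_4$ are affine with trivial Chow ring.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:theta} both are affine and have $\lambda=0$. For the second, Lemma \ref{lemma:weights} finishes the proof.

For the first, $\Gamma$ is the group $\GO(4)$ of orthogonal similitudes. Its weights on $E$ are $a\pm t_1$ and $a\pm t_2$, and the normalizer of its maximal torus acts through all signed permutations of $t_1,t_2$. By Lemmas \ref{lemma:surface} and \ref{lemma:equiv}, the Chow ring is generated by $a$, $t_1^2+t_2^2$ and $t_1^4+t_2^4$. Now $4a=\lambda=0$. The other two generators then equal $\ch_2(\EE)$ and $12\ch_4(\EE)$, and vanish by (M).
\end{proof}

As $\Hcal_4=\{\nu\ge2\}$ is the zero set of $\chi_1$ on $\Mcal'_4$, Lemma \ref{lemma:assemble} gives:

\begin{corollary}
The Main Theorem holds for $g=4$.
\end{corollary}

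\section{The case $g=5$}

Here $\Sigma$ is the cubic scroll and $S_\Sigma=\Tcal_5\setminus\Hcal_5$. A canonical curve on $\Sigma$ either meets the directrix $D$ in two points or is tangent to it. Both cases occur: on contracting $D$ they correspond to the plane quintics with a single node, resp.\ a single cusp. They are told apart by an observation of Accola \cite{Accola}.

\begin{lemma}\label{lemma:accola}
A canonical curve $C\subset\Sigma$ has $\nu(C)=1$ if it is tangent to $D$, and $\nu(C)=0$ otherwise.
\end{lemma}
\begin{proof}
Let $L$ be the $g^1_3$ cut out by the ruling, so that $\omega_C=L^2(D|_C)$. If $D|_C=2p$, then $L(p)$ is a theta characteristic with $h^0\ge2$. Conversely, let $M$ be one. The exact sequence $0\to ML^{-1}\to M^{\oplus2}\to ML\to0$ and Riemann--Roch give
\[
4\le h^0(ML^{-1})+h^0(ML)=3+2h^0(ML^{-1}).
\]
So $M=L(p)$ for some point $p$, and $2p\sim D|_C$. As $C$ is not hyperelliptic, $2p=D|_C$.
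\end{proof}

\begin{theorem}\label{thm:five}
All strata of the filtrations $\Mcal_5\supset\Tcal_5\supset\Tcal'_5\supset\Hcal_5$ and $\Mcal_5\supset\Mcal'_5\supset\Tcal'_5\supset\Hcal_5$ are affine with trivial Chow ring.
\end{theorem}

Proposition \ref{prop:ci} covers $\Mcal_5\setminus\Tcal_5$, and so its closed subset $\Mcal'_5\setminus\Tcal'_5$ is affine too. By Lemma \ref{lemma:accola},
\begin{equation}\label{eq:strata}
\Tcal_5\setminus\Tcal'_5=\Tcal_5\cap\{\nu=0\}=[U'/\Gamma],\qquad
\Tcal'_5\setminus\Hcal_5=\Tcal_5\cap\{\nu=1\}.
\end{equation}
By Proposition \ref{prop:theta}, these two strata and $\Mcal_5\setminus\Mcal'_5=\{\nu=0\}$ are affine and have $\lambda=0$. Lemma \ref{lemma:weights} then shows that $\Tcal_5\setminus\Tcal'_5$ has trivial Chow ring. Three Chow rings remain.

\begin{proof}[Proof that $\Tcal'_5\setminus\Hcal_5$ has trivial Chow ring]
The point of tangency defines an equivariant morphism $U\setminus U'\to D$, and $\Gamma$ is transitive on $D$. Let $p\in D$ be the point $x=u=0$. By Lemma \ref{lemma:equiv}(iii) our stratum is $[U_p/\Gamma_p]$, where $U_p$ is open in the vector space of sections whose restriction to $D$ vanishes doubly at $p$.

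On a curve $C$ defined by an element of $U_p$, the function $u$ has a double zero at $p$, and so $x$ is a local parameter there. After division by $z$, the coordinates \eqref{eq:param} are
\[
1,\quad x,\quad u,\quad ux,\quad ux^2,
\]
and on $C$ these vanish at $p$ to orders $0,1,2,3,4$. The filtration of $E$ by order of vanishing at $p$ is thus a complete flag that does not depend on $C$. So $\Gamma_p$ preserves this flag, and by Lemma \ref{lemma:equiv} the classes of its five graded pieces generate the Chow ring. Taking the leading coefficient of a differential identifies the piece of order $j$ with $\omega^{j+1}|_p$. With $\psi=c_1(\omega|_p)$, the generators are therefore $\psi,2\psi,\dots,5\psi$. Their sum is $15\psi=\lambda=0$.
\end{proof}

\begin{proof}[Proof that $\Mcal_5\setminus\Mcal'_5$ has trivial Chow ring]
We have now treated all strata of the first filtration. By \eqref{eq:strata} and Proposition \ref{prop:theta}, $\Tcal'_5$ is the zero set of $\chi_0$ on $\Tcal_5$, and $\Hcal_5$ is that of $\chi_1$ on $\Tcal'_5$. So Lemma \ref{lemma:assemble} proves the Main Theorem for this filtration. In particular $\lambda$ generates $A^\bullet(\Mcal_5)$, and hence the Chow ring of the open set $\Mcal_5\setminus\Mcal'_5$, on which it vanishes.
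\end{proof}

\begin{proof}[Proof that $\Mcal'_5\setminus\Tcal'_5$ has trivial Chow ring]
This stratum is not empty, because $\Mcal'_5$ is the zero set of $\chi_0$ while $\Tcal'_5$ has codimension 2. Let $Z$ be the stack of pairs consisting of a curve $C$ in $\Mcal_5\setminus\Tcal_5$ and a quadric of rank 3 through its canonical model. No quadric of smaller rank contains $C$, so $Z$ is proper over $\Mcal_5\setminus\Tcal_5$. Its image is our stratum. Indeed, independent sections $s_1,s_2$ of a theta characteristic give the rank 3 relation $s_1^2\cdot s_2^2=(s_1s_2)^2$. Conversely, the smooth complete intersection $C$ misses the singular line of a rank 3 quadric in its net. Projection from that line maps $C$ onto a conic, and the fibers form a half-canonical pencil. A proper surjection is onto on rational Chow groups, so it suffices to show that $Z$ has trivial Chow ring.

Fix a 3-dimensional subspace $F\subset E$ and a nondegenerate $q\in\sym^2F$. The stabilizer $G\subset\GL(E)$ of the line $\CC q$ has Levi factor $\GO(3)\times\GL(2)$. By Lemma \ref{lemma:equiv}(iii), $Z=[Y/G]$, where $Y$ is a $\GG_m$-torsor over an open subset of the Grassmannian of 2-planes in $\sym^2E/\CC q$. So $Z$ is smooth and irreducible. If $\FF\subset\EE$ and $Q\subset\II$ are the subbundles defined by $F$ and $\CC q$, then $A^\bullet(Z)$ is generated by the Chern classes of $\FF$, $\EE/\FF$ and $\II/Q$. Those of $\EE$ and $\II$ vanish by Proposition \ref{prop:ci}, which leaves $\FF$ and $Q$.

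Write $c_1(Q)=2a$. On the universal curve over $Z$ the map $\FF\to\omega$ is onto, since $C$ misses the singular line. Its dual is a line subbundle $\ell=\omega^{-1}\subset\FF^*$, isotropic for the nondegenerate $Q^{-1}$-valued quadratic form on $\FF^*$. Hence $\FF^*/\ell^\perp\cong\omega\otimes Q^{-1}$ and $(\ell^\perp/\ell)^{2}\cong Q^{-1}$. As $K^2=0$ by Proposition \ref{prop:ci}, we find
\[
\ch(\FF)=e^K+e^a+e^{2a-K}=1+e^a+e^{2a}+(1-e^{2a})K .
\]
By \eqref{eq:free}, $a=0$ and $\ch(\FF)=3$.
\end{proof}

\begin{corollary}
The Main Theorem holds for $g=5$.
\end{corollary}
\begin{proof}
The first filtration was dealt with above. The second differs from it only in the member $\Mcal'_5$, which is an irreducible divisor by Theorem \ref{thm:five} and Lemma \ref{lemma:assemble}(i). Being the zero set of $\chi_0$, it represents a positive multiple of $\lambda$.
\end{proof}

\begin{question}
By \cite{PV}, the graded pieces of $A^\bullet(\Mcal_6)$ have dimensions $1,1,2,1,1$, so one stratum per codimension is no longer enough. Can $\Mcal_6$ be divided into six affine strata with trivial Chow ring?
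\end{question}

\end{document}
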